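\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Short commutators detect free subgroups of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Kropholler, Lyman and Ng: automorphism groups of one-ended toral relatively hyperbolic groups, and of right-angled Artin groups with no separating intersection of links, satisfy a quantitative free subgroup--law alternative. One elementary lemma on normal closures handles both families, and it replaces a step of the original argument that is not valid. As a separate application, we prove their theorem on extensions of hyperbolic groups.
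\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniformly short free subgroups}

This paper is about how quickly a free subgroup can be found from a given generating set. An \emph{$N$-short free pair} for a finite subset $T$ of a group is a pair of words of length at most $N$ in $T^{\pm1}$ that freely generate a free group of rank two. We call a group \emph{small} if it has no non-abelian free subgroup. The following notion is due to Kropholler, Lyman and Ng \cite{KLN}.

\begin{defn}
A group $L$ satisfies the \emph{quantitative free subgroup--law alternative} if there are a constant $N$ and a nontrivial word $w$ such that, for each finite $T\subset L$, either $T$ has an $N$-short free pair or $\gen T$ satisfies the law $w$.
\end{defn}

Our aim is a simple proof of their main result, \cite[Theorem~1.2]{KLN}.

\begin{theorem}\label{main}
Let $K$ be a torsion-free one-ended group that is hyperbolic relative to free abelian subgroups, or a right-angled Artin group whose defining graph has no separating intersection of links. Then $\Aut(K)$ satisfies the quantitative free subgroup--law alternative.
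\end{theorem}

As in \cite{KLN}, we start from the descriptions of $\Out(K)$ by Guirardel--Levitt \cite{GL15} and Guirardel--Sale \cite{GS}, the uniform Tits alternatives of Breuillard \cite{Bre} and Mangahas \cite{Man}, and known results on free subgroups of $K$. The problem is to pass from $K$ and $\Out(K)$ to $\Aut(K)$. We do this by one algebraic argument, with no separate treatment of the two families and no distinction between peripheral and loxodromic subgroups.

\subsection{Extensions and growth}

The \emph{entropy} $\lambda(G)$ of a finitely generated group is the infimum of $\lim_n\frac1n\log|B_T(n)|$ over its finite generating sets $T$, where $B_T(n)$ is the ball of radius $n$. If every such $T$ has an $N$-short free pair, then $\lambda(G)\ge(\log3)/N$. Asking only for this inequality in place of a free pair defines the \emph{quantitative uniform exponential growth--law alternative}. A group has \emph{locally uniform exponential growth} with constant $c>0$ if its finitely generated subgroups of exponential growth have entropy at least $c$. Our method also gives the extension theorem \cite[Theorem~3.5]{KLN}, in the following form.

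\begin{theorem}\label{hyp}
For each hyperbolic group $H$ there is a constant $R$ such that the following hold for every exact sequence $1\to H\to E\xrightarrow{\varphi}L\to1$.
\begin{enumerate}
\item If $T\subset E$ is finite and $\varphi(\gen T)$ is small, then $T$ has an $R$-short free pair or $\gen T\cap H$ is virtually cyclic (possibly finite).
\item If $L$ satisfies one of the two quantitative alternatives with constant $N$, then $E$ satisfies the same one with constant $\max\{N,R\}$.
\item If $L$ has locally uniform exponential growth with constant $c$, then so does $E$, with constant $\min\{c,(\log3)/R\}$.
\end{enumerate}
\end{theorem}

Only finitely many groups have a $\delta$-hyperbolic Cayley graph on a given number of generators, so $R$ is bounded in terms of that number and $\delta$. The entropy bound in \cite{KLN} is stated without reference to $c$. Part (2) gives such a bound for subgroups that do not satisfy the law of $E$. For the other subgroups our bound involves $c$, as does the argument in \cite{KLN}.

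Let us compare the two methods. Suppose that $G=\gen T$ has a quotient satisfying a law $w$. The proofs of \cite[Theorems~3.5, 4.3 and 4.11]{KLN} evaluate $w$ on $T$, form the normal closure $U$ of these values, and use that $G/U$ satisfies $w$. This can fail. The kernel of $\Z/2*\Z/2*\Z/2\to(\Z/2)^3$ is a finitely generated free group and the quotient satisfies $w=x^2$, but $U$ is trivial for the standard generators. Remark~\ref{wreath} shows that longer words do not repair the step without further information on the quotient.

The commutator law does not have this defect, since the commutators of generators normally generate $[G,G]$. We therefore use only that law, and use it repeatedly. We replace $T$ by
\[
T'=\{\,g[s,t]g^{-1} : s,t\in T,\ g\in B_T(d)\,\}
\]
for a fixed $d$. When the quotient is polycyclic of bounded size, we show that $\gen{T'}$ contains a non-abelian free subgroup whenever $\gen T$ does. After boundedly many replacements the set lies in the kernel, where short free pairs are known to exist.

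Chains of subgroups generated by longer and longer conjugates are the main tool of \cite{KLN} and go back to Milnor \cite{Mil}. Descent through commutators is familiar from work on the growth of solvable groups, such as \cite{Osi}. Lemmas~\ref{closure}--\ref{sections} are standard in substance. The new point is their combination in Lemma~\ref{key} and Theorem~\ref{ext}.

Section~\ref{s:closure} collects elementary facts, Section~\ref{s:ext} contains the extension argument, and Section~\ref{s:aut} completes the proof of Theorem~\ref{main}. Section~\ref{s:hyp} proves Theorem~\ref{hyp}. It needs deeper results on outer automorphism groups than \cite{KLN} invokes, and it plays no part in the proof of Theorem~\ref{main}.

\section{Three properties and their elementary consequences}\label{s:closure}

In this section we name the hypotheses of our extension theorem. Suppose that $G=\gen T$ acts by automorphisms on a group with a subgroup $A$. Put
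\[
A_k=\gen{\,g(A): g\in B_T(k)\,},\qquad A_\infty=\bigcup_kA_k .
\]
Then $A_\infty$ is the smallest $G$-invariant subgroup containing $A$, and $A_k=A_{k+1}$ implies $A_k=A_\infty$. For subgroups of $G$ the action is conjugation.

\begin{defn}
We consider the following properties of a group $\Gamma$.
\begin{itemize}
\item[(U)] There is $D$ such that each finite subset generating a non-small subgroup has a $D$-short free pair.
\item[(S)] There is $D$ such that, for each $A\le\Gamma$ and each finite $T\subset\Aut(\Gamma)$, if $A_D$ is small then $A_\infty$ is small.
\item[(P)] There is $r$ such that finite subgroups have order at most $r$, and small subgroups are virtually polycyclic of Hirsch length at most $r$.
\end{itemize}
\end{defn}

We will use Schreier's lemma: a subgroup of index at most $m$ in $\gen T$ is generated by finitely many words of length at most $2m$. Note also that a short free pair in a quotient lifts to a short free pair.

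\begin{lemma}\label{closure}
Smallness and \textup{(P)} pass to subgroups, extensions and finite-index overgroups. Property \textup{(U)} passes to subgroups, finite direct products and finite-index overgroups. If $M\lhd\Gamma$ is small and $\Gamma/M$ has \textup{(U)}, then $\Gamma$ has \textup{(U)}.
\end{lemma}

\begin{proof}
A nontrivial normal subgroup of a non-abelian free group is non-abelian and free, so an extension of small groups is small. Quotients of small groups are small, and in an extension orders multiply and Hirsch lengths add. This gives the first sentence. A non-small subgroup of a finite product has a non-small projection, and a non-small subgroup of $\Gamma$ has non-small image in $\Gamma/M$. In both cases we lift a short free pair. For finite-index overgroups, use Schreier's lemma.
\end{proof}

An \emph{$m$-series} of a group is a series of normal subgroups from the whole group to the trivial group with at most $m$ factors, each free abelian of rank at most $m$ or finite of order at most $m$.

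\begin{lemma}\label{series}
If $Q$ has \textup{(P)}, then there is $m$ such that every small subgroup of $Q$ has an $m$-series.
\end{lemma}

\begin{proof}
Let $G\le Q$ be small. Its maximal finite normal subgroup has order at most $r$, and we factor it out. If $G$ is now nontrivial, it has a nontrivial abelian normal subgroup \cite[Chapter~1]{Seg}. Choose a maximal one, $A$. Its torsion is finite and normal in $G$, so $A\cong\Z^k$ with $1\le k\le r$.

Let $F/A$ be the maximal finite normal subgroup of $G/A$. The centralizer $C_F(A)$ is normal in $G$ and is center-by-finite. By Schur's theorem its commutator subgroup is finite, hence trivial, so $C_F(A)=A$ by maximality. Thus $F/A$ embeds in $\GL_k(\Z)$, and Minkowski's theorem bounds its order in terms of $r$. The group $G/F$ has smaller Hirsch length and no nontrivial finite normal subgroup, so we may repeat. The process stops after at most $r$ rounds.
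\end{proof}

\begin{lemma}\label{sections}
Let $\gen T$ act on a group $M$ that is free abelian of rank at most $m$ or finite of order at most $m$. Then $A_m=A_\infty$ for every $A\le M$.
\end{lemma}

\begin{proof}
This is clear if $M$ is finite. Otherwise put $V=A_\infty$ and let $p$ be a prime. The images of the $A_k$ in $V/pV$ increase strictly until they fill this vector space, which has dimension at most $m$. So $V=A_m+pV$. The finitely generated abelian group $V/A_m$ is therefore divisible by every prime, and is trivial.
\end{proof}

\section{Extensions that contain short free subgroups}\label{s:ext}

In this section we fix an exact sequence
\[
1\to K\to E\to Q\to1
\]
in which $K$ has (U) and (S) with a common constant $D$, and $Q$ has (P). Take $m$ from Lemma~\ref{series} and put $d=m(m+1)+D+1$. If $G\le E$ has small image in $Q$, then an $m$-series of that image pulls back to normal subgroups
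\begin{equation}\label{eq:series}
G=G^0\ge G^1\ge\dots\ge G^n=G\cap K,\qquad n\le m.
\end{equation}
We first show that smallness of a normal closure can be tested on conjugates of bounded length.

\begin{lemma}\label{key}
Let $T\subset E$ be finite, suppose that $G=\gen T$ has small image in $Q$, and let $A\le G$. If $A_d$ is small, then $A_\infty$ is small.
\end{lemma}

\begin{proof}
Suppose that $M\lhd G$ and $A_\infty\le A_aM$, and put $B=M\cap A_{a+1}$. Then $A_{a+1}=A_aB$. Conjugation by $T^{\pm1}$ sends $A_a$ into $A_{a+1}$, so it preserves $A_aB_\infty$. Hence
\begin{equation}\label{eq:step}
A_\infty=A_aB_\infty,\qquad\text{and}\qquad B_k\le A_{a+k+1}\ \text{ for all }k.
\end{equation}

We claim that $A_\infty\le A_{i(m+1)}G^i$ for $0\le i\le n$. This is trivial for $i=0$. Given the claim for $i<n$, apply \eqref{eq:step} with $M=G^i$ and $a=i(m+1)$. Lemma~\ref{sections}, applied to $G^i/G^{i+1}$, gives $B_\infty\le B_mG^{i+1}$. So $A_\infty\le A_{a+m+1}G^{i+1}$, which is the claim for $i+1$.

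Finally, apply \eqref{eq:step} with $M=G\cap K$ and $a=n(m+1)$. Now $B\le K$, and $B_D\le A_d$ is small. By (S), $B_\infty$ is small. Its quotient $A_\infty/B_\infty$ is an image of the small group $A_a$, so $A_\infty$ is small.
\end{proof}

\begin{theorem}\label{ext}
Put $R=D(2d+4)^m$. If $T\subset E$ is finite and $\gen T$ is not small but has small image in $Q$, then $T$ has an $R$-short free pair. In particular, if $Q$ also has \textup{(U)}, then $E$ has \textup{(U)}.
\end{theorem}

\begin{proof}
Take the series \eqref{eq:series} for $G=\gen T$. Starting from $T_0=T$, we construct finite sets $T_i\subset G^i$ such that $\gen{T_i}$ is not small and $T_{i+1}$ consists of words of length at most $2d+4$ in $T_i^{\pm1}$.

If $G^i/G^{i+1}$ is finite, let $T_{i+1}$ be Schreier generators of $\gen{T_i}\cap G^{i+1}$. They have length at most $2m\le2d+4$ and generate a non-small group.

If $G^i/G^{i+1}$ is free abelian, let
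\[
T_{i+1}=\{\,g[s,t]g^{-1}: s,t\in T_i,\ g\in B_{T_i}(d)\,\}\subset G^{i+1}.
\]
Apply Lemma~\ref{key} to $T_i$ and $A=\gen{[s,t]:s,t\in T_i}$. Here $A_\infty$ is the commutator subgroup of $\gen{T_i}$, which is not small. So $A_d=\gen{T_{i+1}}$ is not small.

The last set $T_n$ lies in $K$, so it has a $D$-short free pair by (U). This pair is $R$-short for $T$. For the final statement, the remaining case is that $\gen T$ has non-small image in $Q$, and then we lift a short free pair from $Q$.
\end{proof}

\begin{rem}\label{wreath}
Property (P) cannot be replaced by a law. The group
\[
\Gamma_n=\gen{a,t\mid[a,t^iat^{-i}],\ 1\le i\le n}
\]
is a non-ascending HNN extension of $\Z^{n+1}$, so it is not small. The natural map to the metabelian group $\Z\wr\Z$ is injective on $\Z^{n+1}$, so its kernel is free, and it kills no nontrivial element of length at most $n$. For $n\ge16R$, any two words $x,y$ of length at most $R$ thus satisfy $[[x,y],[x,y^{-1}]]=1$ in $\Gamma_n$. The free product of all the $\Gamma_n$ is therefore free-by-metabelian and fails (U), although free groups of any rank have (U) and (S).
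\end{rem}

\section{Automorphism groups}\label{s:aut}

In this section we check the hypotheses of Theorem~\ref{ext} for the sequence $1\to\Inn(K)\to\Aut(K)\to\Out(K)\to1$. A \emph{toral} group is a finitely generated torsion-free group that is hyperbolic relative to finitely many free abelian subgroups. In a toral group the centralizer of a nontrivial element is cyclic or conjugate to a peripheral subgroup, so commutation is transitive on nontrivial elements.

\begin{proposition}\label{kernel}
Toral groups and right-angled Artin groups have \textup{(U)} and \textup{(S)}, and their small subgroups are abelian.
\end{proposition}

\begin{proof}
There is $D$ such that, whenever $a$ and $b$ do not commute, $a^D$ and $b^D$ freely generate a free group. For right-angled Artin groups this holds with $D=1$ by Baudisch \cite{Bau}. For toral groups, \cite[Theorem~6.9]{HMS} gives $D$ such that $a^D$ and $b^D$ always commute or generate a free group of rank two, and in the first case $a$ and $b$ commute by transitivity. This proves (U) and the last assertion.

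There is also a bound $\rho$ on the number of strict inclusions in a chain of centralizers. For toral groups $\rho=2$ works, by transitivity. Right-angled Artin groups are linear \cite{HW}, and centralizers in a matrix algebra are subspaces.

Now suppose that $A_\rho$ is small, hence abelian. For some $k\le\rho$ we have $C(A_k)=C(A_{k+1})$. This subgroup is invariant under $T^{\pm1}$, so it equals $C(A_\infty)$. It contains $A_k$, and by invariance it contains $A_\infty$. So $A_\infty$ is abelian, which proves (S).
\end{proof}

\begin{proposition}\label{quotient}
The groups $\GL_n(\Z)$, mapping class groups of compact hyperbolic surfaces, and $\Out(K)$ for $K$ as in Theorem~\ref{main} have \textup{(U)} and \textup{(P)}.
\end{proposition}

\begin{proof}
Lifting to the orientation cover and passing to finite index, we need only consider orientation-preserving mapping classes of orientable surfaces. A finite subset of $\GL_n(\Z)$ that generates a group which is not virtually solvable has a free pair of length bounded in terms of $n$ \cite[Theorem~1.1]{Bre}. A finite subset of a mapping class group that generates a group which is not virtually abelian has a free pair of length bounded in terms of the surface \cite{Man}. This gives (U).

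In both families small subgroups are virtually polycyclic, by the theorems of Tits and Mal'cev \cite{Tit,Seg} and by \cite{McC,BLM} respectively. Both families have finite virtual cohomological dimension \cite{Bro,Har}, which bounds Hirsch lengths. Being virtually torsion-free, each group also has a bound on the orders of its finite subgroups. This gives (P).

Finally, $\Out(K)$ has a finite-index subgroup that maps, with finitely generated nilpotent kernel, to a finite product of groups from these two families. This is \cite[Theorem~1.4]{GL15} in the toral case and \cite[Proposition~4.1]{GS} in the Artin case. Apply Lemma~\ref{closure}.
\end{proof}

For nontrivial words $v$ and $w$, let $v\circ w$ be obtained by substituting copies of $w$, in disjoint sets of variables, for the variables of $v$. These copies freely generate a free group, so $v\circ w$ is nontrivial. It is a law in any group having a normal subgroup that satisfies $v$ with quotient that satisfies $w$.

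\begin{proof}[Proof of Theorem~\ref{main}]
If $K$ is toral, then $\Inn(K)$ is trivial or isomorphic to $K$. If $K$ is a right-angled Artin group, then $\Inn(K)$ is the right-angled Artin group obtained by deleting the central vertices. By Propositions~\ref{kernel} and~\ref{quotient} and Theorem~\ref{ext}, $\Aut(K)$ has (U).

It remains to find one law for all small subgroups $G\le\Aut(K)$. The group $G\cap\Inn(K)$ is abelian, and the image of $G$ in $\Out(K)$ has an $m$-series with $m$ independent of $G$. So $G$ has a normal series with at most $m+1$ factors, each satisfying $u=[x^{m!},y^{m!}]$. Hence $G$ satisfies $u\circ\dots\circ u$, with $m+1$ terms.
\end{proof}

\section{Extensions of hyperbolic groups}\label{s:hyp}

In this section we apply Theorem~\ref{ext} to an arbitrary hyperbolic group $H$, torsion allowed. We use standard facts on hyperbolic groups from \cite[Chapter~III.$\Gamma$]{BH}. Let $b(H)$ be the largest order of a finite subgroup. Small subgroups of $H$ are virtually cyclic, so $H$ has (P). Note that (P) passes to quotients by finite normal subgroups.

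\begin{lemma}\label{hypkernel}
Every hyperbolic group has \textup{(U)} and \textup{(S)}.
\end{lemma}

\begin{proof}
Property (U) is the uniform Tits alternative for subgroups of a hyperbolic group, which is contained in \cite{AL}; see also \cite[Section~5]{CJY}. For (S), put $b=b(H)$ and suppose that $A_{b+1}$ is small. If $A_b$ is finite, then the chain has already stopped and $A_\infty=A_b$. Otherwise $A_b$ lies in a unique maximal virtually cyclic subgroup $M$, and $M$ contains $A_{b+1}$. For $t\in T^{\pm1}$, both $M$ and $t(M)$ contain the infinite group $t(A_b)$, so $t(M)=M$. Thus $A_\infty\le M$.
\end{proof}

The next proof uses the bookkeeping of conjugating elements from \cite[Section~4]{Lev}. Carette \cite{Car} gives a related description of $\Out$ for accessible groups.

\begin{proposition}\label{hypout}
For every hyperbolic group $H$, the group $\Out(H)$ has \textup{(P)}.
\end{proposition}

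\begin{proof}
We use induction on $b(H)$, and apply Lemma~\ref{closure} freely.

\emph{Case 1: $H$ has at most two ends.} If $H$ is virtually cyclic, then $\Out(H)$ is finite. If $H$ is one-ended, then a finite-index subgroup of $\Out(H)$ maps, with finitely generated virtually abelian kernel, to a finite product of mapping class groups of $2$-orbifolds \cite[Theorem~5.1]{Lev}, \cite[Theorem~4.3]{GL15}. Up to finite index and finite normal subgroups, the factors are subgroups of mapping class groups of surfaces. Apply Proposition~\ref{quotient}.

\emph{Case 2: $H$ is freely indecomposable with infinitely many ends.} (This does not occur if $H$ is torsion-free.) By Dunwoody \cite{Dun}, $H$ acts minimally, cocompactly and without inversions on a tree with finite edge stabilizers and finite or one-ended vertex stabilizers. Free indecomposability makes all stabilizers nontrivial. For a vertex or edge $x$, let $H_x$ be its stabilizer and $P_x$ the normalizer of $H_x$. Each $P_x$ is quasiconvex, hence hyperbolic, and $P_x=H_x$ when $H_x$ is infinite.

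Finite subgroups and maximal one-ended subgroups of $H$ fall into finitely many conjugacy classes. So a finite-index subgroup $O\le\Out(H)$ preserves the conjugacy class of every $H_x$. Choosing representatives that preserve $H_x$ defines a homomorphism $O\to\Out(P_x)$. Its image has (P). For infinite $H_x$ this is Case~1. For finite $H_x$ the image maps with finite kernel to $\Out(P_x/H_x)$, and $b(P_x/H_x)<b(H)$. There are finitely many orbits of vertices and edges, so it suffices to prove (P) for the common kernel $O_1$ of these homomorphisms.

Let $\widehat O$ be the set of pairs $(\alpha,g)$, where $\alpha\in\Aut(H)$ represents an element of $O_1$ and $g=(g_x)$ is a family of elements of $H$ with
\[
\alpha(p)=g_xpg_x^{-1}\quad(p\in P_x),\qquad g_{hx}=\alpha(h)g_xh^{-1}\quad(h\in H).
\]
Each such $\alpha$ has a family $g$: choose $g_x$ on orbit representatives and extend by the second formula, which is consistent because $H_x\le P_x$. The rule $(\alpha,g)(\beta,k)=(\alpha\beta,(\alpha(k_x)g_x))$ makes $\widehat O$ a group that surjects onto $O_1$.

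For an edge $e$ with endpoint $v$, put $C_{e,v}=C_H(P_e\cap P_v)$ and $c_{e,v}(\alpha,g)=g_v^{-1}g_e\in C_{e,v}$. Since $C_{e,v}$ centralizes $H_e$, it lies in $P_e$. Hence
\[
g_v^{-1}\alpha(k_v^{-1}k_e)g_e=(g_v^{-1}g_e)(k_v^{-1}k_e),
\]
so $c_{e,v}$ is a homomorphism. Taking one pair $(e,v)$ from each orbit gives a homomorphism $c\colon\widehat O\to C=\prod C_{e,v}$ to a finite product. If $c(\alpha,g)=1$, then $g$ is constant because the tree is connected, and the second formula shows that $\alpha$ is inner. So we obtain a surjection $\pi\colon c(\widehat O)\to O_1$.

We claim that $\ker\pi\le Z(C)$. Inner automorphisms with constant families lie in $\ker c$, so every element of $\ker\pi$ has the form $c(\mathrm{id},g)$. Then each $g_x$ centralizes $P_x$, and so lies in $P_x$. Both $g_e$ and $g_v$ therefore lie in $C_{e,v}$. The element $g_e$ is central there because $C_{e,v}\le P_e$, and $g_v$ is central there because $g_v\in P_e\cap P_v$. This proves the claim.

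It follows that $O_1$ has a finitely generated abelian normal subgroup whose quotient embeds in $\prod C_{e,v}/Z(C_{e,v})$. Each factor has (P), since a subgroup of $H$ is virtually cyclic or has finite center. So $O_1$ has (P).

\emph{Case 3: $H$ is a nontrivial free product.} Let $H=H_1*\dots*H_k*F$ be its Grushko decomposition. The $H_i$ are hyperbolic with $b(H_i)\le b(H)$. By Cases~1 and~2, the groups $H_i$, $\Out(H_i)$ and $\Aut(H_i)$ have (P). Horbez \cite[Theorem~0.6]{Hor} proves that if the small subgroups of all $H_i$ and $\Out(H_i)$ are virtually polycyclic, then so are those of $\Out(H)$.

For the bounds we use the spine $X$ of the outer space of $H$ \cite{GL07}. It is a contractible simplicial complex on which $\Out(H)$ acts cocompactly, and each simplex stabilizer virtually embeds in a finite product of groups of the form $H_i^j\rtimes\Aut(H_i)$. So the stabilizers have (P) with a common constant $r$. A torsion-free polycyclic subgroup of $\Out(H)$ then has cohomological dimension, and hence Hirsch length, at most $r+\dim X$ \cite[Chapter~VIII]{Bro}. A finite $p$-subgroup fixes a point of $X$ by Smith theory, so it has order at most $r$. The order of every finite subgroup therefore divides $r!$.
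\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyp}]
The group $\Inn(H)=H/Z(H)$ is hyperbolic. By Lemma~\ref{hypkernel} and Proposition~\ref{hypout}, Theorem~\ref{ext} applies to $\Inn(H)\lhd\Aut(H)$ and gives a constant $R$. Let $T\subset E$ be finite and put $G=\gen T$.

(1) Let $\overline G$ be the image of $G$ in $\Aut(H)$. Its image in $\Out(H)$ is a quotient of $\varphi(G)$, so it is small. If $\overline G$ is not small, we lift an $R$-short free pair to $G$. Otherwise $G\cap H$ is small, since it maps to $\overline G$ with abelian kernel. It is then virtually cyclic.

(2) Let $w$ be the law of $L$. If $\varphi(G)$ does not satisfy $w$, then the free pair or the entropy bound lifts from $\varphi(G)$ to $G$. If it does, then it is small. By (1), either every finite generating set of $G$ has an $R$-short free pair or $G\cap H$ is virtually cyclic. A virtually cyclic group has a finite normal subgroup with trivial, infinite cyclic or infinite dihedral quotient. So in the second case $G\cap H$ satisfies $v=[x^2,y^2]^{b(H)!}$, and $G$ satisfies $v\circ w$.

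(3) Suppose that $G$ grows exponentially. If $\varphi(G)$ does too, then $\lambda(G)\ge c$. Otherwise $\varphi(G)$ is small, and by (1) it suffices to rule out that $G\cap H$ is virtually cyclic. If it were, it would have a characteristic cyclic subgroup $Z$ of finite index. Zheng \cite[Lemma~3.1]{Zhe} proves that a finitely generated group has subexponential growth if its quotient by a normal subgroup consisting of finite conjugacy classes does. Applying this to $(G\cap H)/Z\lhd G/Z$ and then to $Z\lhd G$ shows that $G$ has subexponential growth, a contradiction.
\end{proof}

\end{document}
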